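\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\pp}{\mathbb{P}}

\begin{document}
\title{A short proof of $\log^*$ mixing on the Rado graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee, Diaconis and Miclo showed that the ball walk on the Rado graph, started at $i$, mixes in order $\log_2^* i$ steps. Their proof combines a supermartingale with Hardy's inequality for infinite trees. We replace both by the convergence of one series, taken over the upward steps of the walk. The resulting bound is slightly sharper, and gives a cutoff for the walk started at a tower of $2$'s.
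\end{abstract}

\maketitle

\section{Introduction}
The Rado graph $R$ has vertex set $\N=\{0,1,2,\ldots\}$. Two vertices $x<y$ are adjacent, written $x\sim y$, when $2^x$ occurs in the binary expansion of $y$. Let $N(x)$ be the set of neighbors of $x$. A positive probability $Q$ on $\N$ defines the \emph{ball walk}, which moves to a sample from $Q$ conditioned to be adjacent to the current vertex. Its transition matrix and stationary distribution are
\begin{equation}\label{kpi}
K(x,y)=\frac{Q(y)}{Q(N(x))}\,1_{\{x\sim y\}},\qquad
\pi(x)=\frac{Q(x)Q(N(x))}{Z},
\end{equation}
where $Z=\sum_x Q(x)Q(N(x))\le 1$.

How long does the walk take to forget its starting point? Write $\|K_i^\ell-\pi\|=\frac12\sum_y|K^\ell(i,y)-\pi(y)|$ for the total variation distance, and define towers by $2^{(0)}=1$ and $2^{(k)}=2^{2^{(k-1)}}$. The answer involves the iterated logarithm $\log_2^*$, recalled in Section~\ref{logstar}.

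\begin{thm}\label{main}
Consider the ball walk on $R$ with $Q(j)=2^{-(j+1)}$.
\begin{enumerate}
\item There are universal constants $A>0$ and $0<B\le 1$ such that, for all $i\in\N$ and $\ell\ge 0$,
\[
\|K_i^\ell-\pi\|\le Ae^{-B(\ell-\log_2^*i)}\le Ae^{\log_2^*i}e^{-B\ell}.
\]
\item Whenever $0\le \ell\le k$,
\[
\|K^\ell_{2^{(k)}}-\pi\|\ge \frac15.
\]
\end{enumerate}
\end{thm}

With the second bound in (1), and an unspecified constant in (2), this is the main theorem of Chatterjee, Diaconis and Miclo \cite[Theorem~1.1]{cdm}. The problem was posed by Diaconis and Malliaris \cite{dm}, and the lower bound is due to them. The upper bound is obtained in \cite{cdm} in two stages. A supermartingale built from $\log_2^*$ brings the walk into a finite set, and a spectral gap takes over from there. Most of the effort goes into the gap: the graph is pruned to a spanning tree, and the inequalities of Hardy and Cheeger are adapted to trees with infinite degrees. We know of no other proof in the literature.

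We keep the two-stage plan of \cite{cdm}, but get both stages from the estimate
\begin{equation}\label{S}
S:=\sum_{x<y}\frac{K(x,y)}{\sqrt{\pi(y)}}<\infty.
\end{equation}
The idea is to stop the walk at its first \emph{upward} step. This happens by time $\log_2^*i+2$, with certainty. Before then no vertex is repeated, so \eqref{S} controls where the walk lands, uniformly in $i$. The same estimate makes $K$ a Hilbert--Schmidt operator, and the gap follows. That last implication is a familiar one in the study of Gibbs samplers; see \cite{sc, lwk} and the survey \cite[Section~4.2]{rkh}. It gives no numerical value for the gap, whereas the methods of \cite{cdm} give explicit Poincar\'e constants. Theorem~\ref{main} does not need such a value.

Section~\ref{background} collects standard facts, including the two textbook statements about compact operators that we use without proof. Section~\ref{geometry} proves \eqref{S}. The lower bound is in Section~\ref{lower}, the upper bound in Section~\ref{upper}, and the spectral gap in Section~\ref{gap}. This completes the proof of Theorem~\ref{main}. Section~\ref{random} is a supplement, which carries the upper bound over to the Erd\H{o}s--R\'enyi model $G(\infty,p)$ and to other geometric weights.

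\section{Background on the graph, the walk, and compact operators}\label{background}

\subsection{The Rado graph}
Cameron \cite{cameron} surveys the many properties of $R$. We need very few. Directly from the definition,
\begin{equation}\label{edge}
x<y\ \text{ and }\ x\sim y\quad\Longrightarrow\quad 2^x\le y.
\end{equation}
Every $y\ge1$ has a nonzero binary digit, and therefore a smaller neighbor. In particular, $R$ is connected. It has no loops, and $\{0,1,3\}$ is a triangle.

\subsection{Markov chains}
The product $\pi(x)K(x,y)=Z^{-1}Q(x)Q(y)1_{\{x\sim y\}}$ is symmetric, so the walk is reversible and $\pi$ is stationary. Thus $Kf(x)=\sum_yK(x,y)f(y)$ defines a self-adjoint contraction of the real Hilbert space $\ell^2(\pi)$. It preserves the subspace $\ell_0^2(\pi)$ of functions with mean zero. Let $\beta_0\le1$ be its norm on that subspace. We say that there is a \emph{spectral gap} if $\beta_0<1$; note that this concerns both ends of the spectrum.

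We use the usual $\ell^2$ bound (compare \cite[Chapter~12]{lp}):
\begin{equation}\label{l2}
\|K_y^n-\pi\|\le\frac{\beta_0^n}{\sqrt{\pi(y)}}\qquad(y\in\N,\ n\ge0).
\end{equation}
To check it, let $g=1_{\{y\}}/\pi(y)-1$. Then $g\in\ell^2_0(\pi)$ and $\|g\|_2\le\pi(y)^{-1/2}$. By reversibility, $K^ng(x)=K^n(y,x)/\pi(x)-1$. Hence, with norms taken under $\pi$, we have $2\|K_y^n-\pi\|=\|K^ng\|_1\le\|K^ng\|_2\le\beta_0^n\|g\|_2$.

\subsection{Compact operators}\label{compact}
The following can be found in \cite[Sections VI.5--VI.6]{rs}.
\begin{itemize}
\item A bounded operator whose matrix entries in an orthonormal basis are square summable (a Hilbert--Schmidt operator) is compact.
\item A compact self-adjoint operator $H$ on a nonzero Hilbert space has $\|H\|$ or $-\|H\|$ as an eigenvalue.
\end{itemize}

\subsection{The iterated logarithm}\label{logstar}
Set $\log_2^*u=0$ for $0\le u\le1$, and $\log_2^*u=1+\log_2^*(\log_2u)$ for $u>1$. This function is nondecreasing, and $\log_2^*2^{(k)}=k$.

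\section{The geometry of the binary model}\label{geometry}
Until Section~\ref{random}, the graph is $R$ and $Q(j)=2^{-(j+1)}$. Two lemmas say that the walk cannot go down for long, and is unlikely to go up to a large vertex.

\begin{lmm}\label{down}
A decreasing path in $R$ starting at $i$ has at most $\log_2^*i+1$ steps.
\end{lmm}
\begin{proof}
By \eqref{edge}, a downward step from $x\ge2$ lands at or below $\log_2x$, and so lowers $\log_2^*$ by at least one. There are at most $\log_2^*i$ such steps. The only other downward step is from $1$ to $0$.
\end{proof}

\begin{lmm}\label{up}
The sum $S$ in \eqref{S} is finite.
\end{lmm}
\begin{proof}
Each $x\ge1$ has a neighbor $z$ with $2^z\le x$, so $Q(N(x))\ge Q(z)\ge 1/(2x)$. Also $Q(N(0))\ge Q(1)=1/4$. Thus $Q(N(x))\ge1/(4y)$ whenever $y\ge1$ and $x\le y$. By \eqref{kpi}, for $x<y$,
\[
K(x,y)\le4yQ(y)\quad\text{and}\quad\pi(y)\ge\frac{Q(y)}{4y}.
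\]
There are $y$ choices of $x<y$, so
\[
S\le\sum_{y\ge1}y\cdot4yQ(y)\cdot\sqrt{\frac{4y}{Q(y)}}=8\sum_{y\ge1}y^{5/2}\,2^{-(y+1)/2}<\infty.\qedhere
\]
\end{proof}

\section{The lower bound}\label{lower}
The argument is that of Diaconis and Malliaris \cite[Section~2.2]{dm}: from a tower, the walk usually comes down one level at a time. We arrange the constants so that every $\ell\le k$ is covered.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $x=2^{(j)}$ with $j\ge1$. The only neighbor below $x$ is $2^{(j-1)}$, whose $Q$-mass is $1/(2x)$. By \eqref{edge}, all other neighbors are at least $2^x\ge2x$, so their total mass is at most $4^{-x}$. Therefore
\begin{equation}\label{slip}
1-K(2^{(j)},2^{(j-1)})\le2x\,4^{-x}.
\end{equation}
The numbers $2^{(1)},2^{(2)},\ldots$ are distinct and even. Adding \eqref{slip} over all $x=2m$ gives, for $0\le\ell\le k$,
\[
K^\ell(2^{(k)},2^{(k-\ell)})\ge1-\sum_{m\ge1}4m\,16^{-m}=1-\frac{64}{225}>\frac7{10}.
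\]
On the other hand, every vertex $v$ has $\pi(v)\le1/2$, because
\[
\pi(v)=\sum_{y\ne v}\pi(y)K(y,v)\le1-\pi(v).
\]
Taking $v=2^{(k-\ell)}$ shows that the distance is at least $7/10-1/2=1/5$.
\end{proof}

\section{The upper bound (given a spectral gap)}\label{upper}
Here we use that $\beta_0<1$, which is proved in the next section. Put $\beta=\max(\beta_0,1/e)$.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $(X_n)$ be the walk started at $i$, and let
\[
T=\min\{n\ge1:X_n>X_{n-1}\}.
\]
Before time $T$ the path is strictly decreasing. This has two consequences. First, $T\le L:=\log_2^*i+2$, by Lemma~\ref{down}. Second, for fixed $x$ the events $\{T>n,\,X_n=x\}$, $n\ge0$, are disjoint. Hence
\begin{equation}\label{land}
\pp(X_T=y)=\sum_{x<y}\sum_{n\ge0}\pp(T>n,\,X_n=x)K(x,y)\le\sum_{x<y}K(x,y).
\end{equation}
For $\ell\ge L$, the Markov property at $T$, followed by \eqref{l2} and \eqref{land}, gives
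\begin{align*}
\|K_i^\ell-\pi\|&\le\sum_{n=1}^L\sum_y\pp(T=n,\,X_n=y)\,\|K_y^{\ell-n}-\pi\|\\
&\le\beta^{\ell-L}\sum_y\frac{\pp(X_T=y)}{\sqrt{\pi(y)}}\le S\beta^{\ell-L}.
\end{align*}
For $\ell<L$ the final bound holds trivially, since $S\ge\sum_yK(0,y)=1$. Now take $A=S\beta^{-2}$, which is finite by Lemma~\ref{up}, and $B=\log(1/\beta)\in(0,1]$.
\end{proof}

\begin{remark}
The walk from $2^{(k)}$ has a cutoff at time $k$, with a bounded window. Indeed, at time $k+r$ the distance is at most $Ae^{-Br}$. At time $k-r\ge0$, by \eqref{slip}, it is at least
\[
1-\sum_{x>2^{(r)}}2x\,4^{-x}-\pi(2^{(r)}).
\]
Neither bound depends on $k$, and they tend to $0$ and $1$ respectively as $r\to\infty$.
\end{remark}

\section{The spectral gap}\label{gap}
The following applies to $R$ by Lemma~\ref{up}, since $\sum_{x<y}K(x,y)\le S$.

\begin{prop}\label{gapprop}
Consider a ball walk on a connected, loopless graph on $\N$ that contains an odd cycle. If $\sum_{x<y}K(x,y)<\infty$, then $\beta_0<1$.
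\end{prop}
\begin{proof}
In the orthonormal basis $1_{\{x\}}/\sqrt{\pi(x)}$ of $\ell^2(\pi)$, the matrix of $K$ has entries $K(x,y)\sqrt{\pi(x)/\pi(y)}$. By reversibility, their squares add up to
\[
\sum_{x,y}K(x,y)K(y,x)\le2\sum_{x<y}K(x,y)<\infty.
\]
So $K$ is compact, as is its restriction to $\ell_0^2(\pi)$. By Section~\ref{compact}, there are a unit vector $f\in\ell_0^2(\pi)$ and a sign $\sigma=\pm1$ with $Kf=\sigma\beta_0f$. Then
\[
1-\beta_0=1-\sigma\langle f,Kf\rangle=\frac12\sum_{x,y}\pi(x)K(x,y)\bigl(f(x)-\sigma f(y)\bigr)^2.
\]
Suppose that $\beta_0=1$, so that $f(x)=\sigma f(y)$ along every edge. If $\sigma=1$, then $f$ is constant with mean zero. If $\sigma=-1$, then $f$ vanishes on the odd cycle, and hence everywhere by connectedness. Either way $f=0$, a contradiction.
\end{proof}

\section{The random model and other weights}\label{random}
The upper bound is proved in \cite{cdm} for the random model as well, starting from the observation that every large vertex has a neighbor of logarithmic size. The same observation suffices here. The one new point is that a downward step may now be short, so short steps must be counted together with the upward ones.

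\begin{thm}\label{general}
Let $G$ be a connected, loopless graph on $\N$ that contains an odd cycle. Suppose that, for some $C>0$, every sufficiently large $x$ has a neighbor $z\le C\log x$. Let $Q(j)=(1-\delta)\delta^j$ with $0<\delta<1$. Then Theorem~\ref{main}(1) holds for the ball walk on $G$, with $A$ and $B$ depending on $G$ and $\delta$.
\end{thm}

The hypotheses hold almost surely for $G(\infty,p)$, $0<p<1$. Indeed, almost surely every two vertices have a common neighbor, which gives connectedness and a triangle. With $C=-2/\log(1-p)$, a large $x$ has no neighbor in $[0,C\log x]$ with probability at most $x^{-2}$, and the Borel--Cantelli lemma applies, as in \cite[Lemma~3.5]{cdm}.

\begin{proof}[Proof of Theorem \ref{general}]
Let $\alpha=C\log(1/\delta)$. By hypothesis, there is $c>0$ with $Q(N(x))\ge c(x+1)^{-\alpha}$ for all $x$. Choose an integer $M\ge1$ with $2^{(\alpha+1)/M}\sqrt\delta<1$. Call a step $(x,y)$ a \emph{drop} if $y<x$ and $y\le M\log_2x$.

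If a step $(x,y)$ is not a drop, then $x<y$ or $x<2^{y/M}$. In both cases $x+1\le r(y):=(y+2)2^{y/M}$. As in Lemma~\ref{up},
\[
S':=\sum_{(x,y)\text{ not a drop}}\frac{K(x,y)}{\sqrt{\pi(y)}}\le c^{-3/2}\sum_yr(y)^{\alpha+1}(y+1)^{\alpha/2}\sqrt{Q(y)}<\infty.
\]
No upward step is a drop, so $S'\ge1$, and Proposition~\ref{gapprop} gives $\beta_0<1$.

Next, consider a drop $(x,y)$ with $x\ge4M^2$. Then $u=x/(2M)\ge2M$, so
\[
y\le M\log_2(2M)+M\log_2u\le2M\log_2u.
\]
Thus the drop lowers $\log_2^*(x/(2M))$ by at least one. A path of drops from $i$ therefore has at most $\log_2^*i$ steps that start at or above $4M^2$. Being strictly decreasing, it has fewer than $4M^2$ other steps.

Let $T$ be the first time the walk makes a step that is not a drop. Then $T\le L:=\log_2^*i+4M^2$, and the path is strictly decreasing before $T$. So \eqref{land} holds with the sums taken over those $x$ for which $(x,y)$ is not a drop. The calculation that follows \eqref{land} now gives $\|K_i^\ell-\pi\|\le S'\beta^{\ell-L}$ for all $\ell\ge0$, where $\beta=\max(\beta_0,1/e)$.
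\end{proof}

\end{document}
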